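\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{prob}[lemma]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ima{im}
\DeclareMathOperator\spa{span}
\DeclareMathOperator\cs{cs}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\con{\sim_c}
\newcommand\pp{\mathbb{P}}
\newcommand\mz{\diamond}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\rro{\mathit{rro}}
\newcommand\cho{\mathit{cho}}
\newcommand\cc{\mathfrak{c}}

\title{Conjugacy of Partial Transformations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

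\begin{document}
\maketitle

\begin{abstract}
Ara\'ujo, Konieczny, and Malheiro defined a conjugacy relation for arbitrary semigroups and characterized it in the monoid of partial transformations on any set. We give a short, self-contained proof of their characterization. It constructs conjugators by one maximality argument, without decomposing a transformation into components. As an application, we find the exact number of conjugacy classes when the set is infinite, which corrects the count given by those authors and answers one of their questions.
\end{abstract}

\section{Introduction}\label{sint}

Elements $a$ and $b$ of a group are conjugate when $ag=gb$ for some $g$. Otto \cite{Ot84} carried this notion over to monoids by asking for $g$ and $h$ with $ag=gb$ and $bh=ha$. Since a zero satisfies both equations, Ara\'ujo, Konieczny, and Malheiro \cite{AKM} restricted the choice of $g$ and $h$. For a nonzero element $a$ of a semigroup $S$ with zero, let $\pp^1(a)$ consist of those $g\in S^1$ such that $mag\ne0$ whenever $m\in S^1$ and $ma\ne0$. Let $\pp^1(0)=\{0,1\}$, and let $\pp^1(a)=S^1$ if $S$ has no zero. Their \emph{conjugacy} is the relation
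\begin{equation}\label{econ}
a\con b\ \Leftrightarrow\ \exists_{g\in\pp^1(a)}\exists_{h\in\pp^1(b)}\ ag=gb\mbox{ and }bh=ha.
\end{equation}

The main theorem of \cite{AKM}, Theorem~5.3, describes $\con$ in the monoid $P(X)$ of partial transformations on an arbitrary nonempty set $X$. The proof given there splits a transformation into connected components and sorts these into five kinds. It then builds digraph homomorphisms between the various kinds in six separate results (4.13--4.16, 4.26, and 4.29), and glues them together.

The closest earlier work concerns monounary algebras, that is, sets with one self-map. Novotn\'y \cite{No53,No63} constructed their homomorphisms by means of an ordinal rank. In a connected algebra, he maps the orbit of a base point and then works backward layer by layer. Nelson \cite{Ne82} strengthened his condition to one that is necessary and sufficient, and Kope\v{c}ek \cite{Ko76} treated partial algebras. The idea that ranks decide whether a map can be continued backward comes from this work. Extending a map one element at a time under a height condition is also familiar from the proof of Ulm's theorem \cite{Ka54}.

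Our purpose is to prove the theorem of \cite{AKM} in full by a shorter route than either of these. There are two simplifications. First, the symbol $\mz$, which in \cite{AKM} stands for an undefined value, is made a vertex and given a rank. All the conditions on chains and left rays then become one equation between two ranks. Second, a maximal partial homomorphism that does not lower ranks is shown to be total. This argument works on the whole digraph at once, so it needs no base points, layers, classification of components, or gluing. Components appear only at the end, because the statement of the theorem mentions them.

Section~\ref{sdig} sets up the digraphs and ranks, Section~\ref{shom} contains the maximality argument, and Section~\ref{spx} deduces the theorem. These sections use nothing beyond Zorn's lemma and well-founded recursion. Section~\ref{scou}, which is not needed for the main proof, counts conjugacy classes in $P(X)$ and in the monoid $T(X)$ of full transformations. Section~\ref{spro} poses a problem.

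\section{Digraphs and Ranks}\label{sdig}

Maps act on the right. Fix $\mz\notin X$. For $\al\in P(X)$, put $x\al=\mz$ when $x\notin\dom(\al)$, including $x=\mz$, and let $\spa(\al)=\dom(\al)\cup\ima(\al)$.

\begin{defi}\label{ddig}
The digraph $D(\al)$ has vertex set $\spa(\al)\cup\{\mz\}$ and an arc $x\to x\al$ for each $x\in\spa(\al)$. Thus $\mz$ is the only vertex with no outgoing arc. If $w\to x$, we call $w$ a \emph{predecessor} of $x$. A \emph{homomorphism} from $D(\al)$ to $D(\bt)$ is a map of vertices that fixes $\mz$ and preserves arcs. We write $\al\preceq\bt$ if one exists.
\end{defi}

The first lemma is a variant of \cite[Theorem~3.8]{AKM}.

\begin{lemma}\label{lred}
Let $\al,\bt\in P(X)$. Then $\al\con\bt$ if and only if $\al\preceq\bt$ and $\bt\preceq\al$.
\end{lemma}
\begin{proof}
If $\al=\bt=0$, both sides hold. If $\al\ne0=\bt$, neither does: $\al\phi\ne0=\phi\bt$ for all $\phi\in\pp^1(\al)$, and $D(\al)$ has an arc while $D(\bt)$ has none. By symmetry, we may assume that $\al,\bt\ne0$.

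We have $\phi\in\pp^1(\al)$ if and only if $\ima(\al)\subseteq\dom(\phi)$. Indeed, the inclusion is clearly sufficient, and if $x\al\in X\setminus\dom(\phi)$, then the identity map $e$ on $\{x\}$ satisfies $e\al\ne0=e\al\phi$.

Suppose $\ima(\al)\subseteq\dom(\phi)$ and $\al\phi=\phi\bt$. For $x\in\dom(\al)$ we have $(x\phi)\bt=(x\al)\phi\ne\mz$, so $x\phi\in\dom(\bt)$ and $(x\al)\phi\in\ima(\bt)$. Hence $\phi$ maps $\spa(\al)$ into $\spa(\bt)$, and $\al\phi=\phi\bt$ shows that it preserves arcs.

Conversely, a homomorphism maps $\spa(\al)$ into $\spa(\bt)$, these being the vertices with an outgoing arc. Its restriction $\phi$ to $\spa(\al)$ lies in $\pp^1(\al)$. The maps $\al\phi$ and $\phi\bt$ agree on $\spa(\al)$ because arcs are preserved, and both are undefined elsewhere.
\end{proof}

A \emph{forward walk} is an infinite sequence $x_0\to x_1\to\cdots$, a \emph{backward walk} ending at $x_0$ is an infinite sequence $\cdots\to x_{-1}\to x_0$, and a \emph{two-sided walk} is infinite in both directions. Walks may repeat vertices.

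\begin{defi}\label{drank}
A vertex $x$ of $D(\al)$ has \emph{rank} $\rho(x)=\infty$ if a backward walk ends at $x$. The remaining vertices form a set that is closed under predecessors and on which $\to$ is well founded. For them we define the ordinal
\[
\rho(x)=\sup\{\rho(w)+1:w\to x\}
\]
by recursion. We write $\rho_\al$ when $\al$ must be indicated.
\end{defi}

Regard $\infty$ as larger than every ordinal, with $\infty+1=\infty$. A vertex has rank $\infty$ exactly when one of its predecessors does. So for every $\mu$, whether an ordinal or $\infty$,
\begin{equation}\label{erank}
\mu+1\le\rho(x)\ \Leftrightarrow\ \mu\le\rho(w)\mbox{ for some }w\to x.
\end{equation}
In particular, $w\to x$ implies $\rho(w)+1\le\rho(x)$. The next fact is standard.

\begin{lemma}\label{lmon}
If $f$ is a homomorphism from $D(\al)$ to $D(\bt)$, then $\rho(x)\le\rho(xf)$ for every vertex $x$.
\end{lemma}
\begin{proof}
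Backward walks go to backward walks, which settles the case $\rho(x)=\infty$. Otherwise, induction on $\rho(x)$ gives $\rho(w)+1\le\rho(wf)+1\le\rho(xf)$ for all $w\to x$. Take the supremum over $w$.
\end{proof}

\section{Homomorphisms of Digraphs}\label{shom}

A \emph{cycle} of $\al$ of length $k\ge1$ consists of distinct points $x_0\to x_1\to\cdots\to x_{k-1}\to x_0$. All points of a cycle have rank $\infty$. The following proposition is the only place where a homomorphism has to be constructed.

\begin{prop}\label{phom}
Let $\al,\bt\in P(X)$. Then $\al\preceq\bt$ if and only if:
\begin{itemize}
\item[\rm(C)] the length of each cycle of $\al$ is a multiple of the length of some cycle of $\bt$;
\item[\rm(R)] $\rho_\al(\mz)\le\rho_\bt(\mz)$;
\item[\rm(W)] for each forward walk $\lan x_n\ran$ in $D(\al)$, there is a forward walk $\lan y_n\ran$ in $D(\bt)$ such that $\rho(x_n)\le\rho(y_n)$ for all $n$.
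\end{itemize}
\end{prop}
\begin{proof}
A homomorphism maps a cycle of length $k$ onto a cycle whose length divides $k$, fixes $\mz$, and maps forward walks to forward walks. By Lemma~\ref{lmon}, the three conditions are necessary.

Suppose they hold. Consider the maps $f$, from a set $A$ of vertices of $D(\al)$ to the vertices of $D(\bt)$, such that $\mz\in A$, $\mz f=\mz$, and for all $x\in A$,
\[
\rho(x)\le\rho(xf),\qquad\mbox{and if $x\to x'$, then $x'\in A$ and $xf\to x'f$.}
\]
By (R), there is such a map with $A=\{\mz\}$. The union of a chain of such maps is again one, so Zorn's lemma gives a maximal $f$. If its domain $A$ contains all vertices, we are done. Assume it does not.

\medskip
\noindent\textbf{Case 1.} There is an arc $x\to x'$ with $x\notin A$ and $x'\in A$.

Then $\rho(x)+1\le\rho(x')\le\rho(x'f)$. By (\ref{erank}), there is $y\to x'f$ with $\rho(x)\le\rho(y)$. Extend $f$ by $x\mapsto y$.

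\medskip
\noindent\textbf{Case 2.} There is no such arc.

Then, since $\mz\in A$, any vertex outside $A$ starts a forward walk $\lan x_n\ran$ that avoids $A$. If the $x_n$ are distinct, extend $f$ by $x_n\mapsto y_n$, with $\lan y_n\ran$ as in (W). If not, the walk contains a cycle. Extend $f$ by winding this cycle around a cycle of $\bt$ given by (C). No rank is lowered, since the images have rank $\infty$.

\medskip
Both cases contradict the maximality of $f$.
\end{proof}

\section{Conjugacy in $P(X)$}\label{spx}

Lemma~\ref{lred} and Proposition~\ref{phom} already characterize $\con$. It remains to express (C), (R), and (W) in the terms of \cite{AKM}, which we now recall.

\begin{defi}\label{dterm}
Let $\al\in P(X)$.
\begin{itemize}
\item[(1)] A forward, backward, or two-sided walk through distinct points of $X$ is a \emph{right ray}, \emph{left ray}, or \emph{double ray}, respectively. A \emph{chain} is a path $x_0\to\cdots\to x_k$, $k\ge1$, through distinct points of $X$. A ray or chain is \emph{maximal} if its first point, if any, is not in $\ima(\al)$, and its last point, if any, is not in $\dom(\al)$.
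\item[(2)] Points $x,y\in\spa(\al)$ lie in the same \emph{component} if $x\al^p=y\al^q\ne\mz$ for some $p,q\ge0$. We call $\al$ \emph{connected} if it has exactly one component.
\item[(3)] A component has \emph{type} $\rro$ if it contains a maximal right ray, but no cycle, double ray, left ray, or maximal chain. It has \emph{type} $\cho$ if it contains a maximal chain, but no cycle or ray. In the latter case, its only point outside $\dom(\al)$ is its \emph{root}.
\item[(4)] The set $\cs(\al)$ consists of the cycle lengths of $\al$ that are minimal under divisibility.
\item[(5)] A sequence $\lan b_n\ran$ \emph{dominates} $\lan a_n\ran$ if there is $k\ge0$ with $a_n\le b_{n+k}$ for all $n$. One right ray dominates another if this holds for their sequences of ranks.
\end{itemize}
\end{defi}

A component contains the predecessors of its points, and no backward walk ends in a component of type $\rro$ or $\cho$. So on such components, $\rho$ is the rank used in \cite[Definition~4.20]{AKM}.

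\begin{lemma}\label{ldic}
Let $\al\in P(X)$.
\begin{itemize}
\item[\rm(1)] We have $\rho(\mz)=\infty$ if and only if $\al$ has a maximal left ray. If it has none, then the predecessors of $\mz$ are the roots of the components of type $\cho$.
\item[\rm(2)] There is a two-sided walk in $D(\al)$ if and only if $\al$ has a cycle or a double ray. If it has neither, then every forward walk is a tail of a maximal right ray in a component of type $\rro$.
\end{itemize}
\end{lemma}
\begin{proof}
A walk that repeats a vertex stays on a cycle from then on. This gives the first sentence of each part.

For (1), let $\rho(\mz)<\infty$. Every root is a predecessor of $\mz$. Conversely, let $x\to\mz$. Each point in the component of $x$ has a path to $x$, and so to $\mz$. Hence it neither starts a forward walk nor ends a backward walk, and the component has no cycle or ray. Tracing predecessors from $x\in\ima(\al)$ must stop, and this yields a maximal chain ending at $x$.

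For (2), let $\lan x_n\ran$ be a forward walk, and suppose there is no two-sided walk. Each point in the component of $x_0$ starts a forward walk, and hence ends no backward walk. So the component has no maximal chain, cycle, double ray, or left ray. Tracing predecessors from $x_0$ must stop, and this yields a maximal right ray with tail $\lan x_n\ran$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.3]{AKM}}]\label{tmain}
Two elements $\al,\bt\in P(X)$ are conjugate if and only if both are $0$, or both are nonzero and all of the following hold:
\begin{itemize}
\item[\rm(1)] $\cs(\al)=\cs(\bt)$;
\item[\rm(2)] $\al$ has a double ray and no cycle exactly when $\bt$ has a double ray and no cycle;
\item[\rm(3a)] whenever $\al$ has no cycle or double ray and $\gamma$ is a component of $\al$ of type $\rro$, $\bt$ has no cycle or double ray, and some maximal right ray in a component of $\bt$ of type $\rro$ dominates some maximal right ray in $\gamma$;
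\item[\rm(3b)] the same as {\rm(3a)}, with $\al$ and $\bt$ interchanged;
\item[\rm(4)] $\al$ has a maximal left ray exactly when $\bt$ has one;
\item[\rm(5a)] whenever $\al$ has no maximal left ray and $x$ is the root of a component of $\al$ of type $\cho$, $\bt$ has no maximal left ray, and $\rho_\al(x)\le\rho_\bt(y)$ for the root $y$ of some component of $\bt$ of type $\cho$;
\item[\rm(5b)] the same as {\rm(5a)}, with $\al$ and $\bt$ interchanged.
\end{itemize}
\end{theorem}
\begin{proof}
We saw in the proof of Lemma~\ref{lred} that $0$ is conjugate only to itself. By that lemma and Proposition~\ref{phom}, it suffices to show that (1)--(5b) hold if and only if (C), (R), and (W) hold in both directions.

\emph{Condition} (C) in both directions says that the cycle lengths of $\al$ and those of $\bt$ have the same set of multiples. This is equivalent to (1).

\emph{Condition} (R) in both directions says that $\rho_\al(\mz)=\rho_\bt(\mz)$. We show that this is equivalent to (4), (5a), and (5b). By Lemma~\ref{ldic}(1), condition (4) says that both or neither of these ranks is $\infty$. If both are, then (5a) and (5b) are vacuous. If neither is, then each rank is the supremum of $\rho(x)+1$ over the roots $x$. Hence (5a) is equivalent to $\rho_\al(\mz)\le\rho_\bt(\mz)$, and (5b) to the reverse inequality.

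\emph{Condition} (W) in both directions is equivalent, given (1), to (2), (3a), and (3b). Indeed, by (1) and Lemma~\ref{ldic}(2), condition (2) says that both or neither of the digraphs has a two-sided walk. This follows from (W) in both directions, since a two-sided walk exists exactly when some forward walk has all its ranks equal to $\infty$. If both digraphs have one, then (W) holds in both directions, and (3a) and (3b) are vacuous. Suppose neither has one. By symmetry, we need only show that (W) is equivalent to (3a).

Assume (W), and apply it to a maximal right ray in $\gamma$. By Lemma~\ref{ldic}(2), the resulting walk is a tail of a ray as required in (3a). Conversely, assume (3a), and let $\lan x_n\ran$ be a forward walk in $D(\al)$. Its component has type $\rro$ by Lemma~\ref{ldic}(2). So there are a right ray $\lan u_n\ran$ in that component and a forward walk $\lan v_n\ran$ in $D(\bt)$ with $\rho(u_n)\le\rho(v_n)$ for all $n$. Choose $p,q$ with $x_p=u_q$. Then
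\begin{equation}\label{eshift}
\rho(x_n)\le\rho(x_{p+n})=\rho(u_{q+n})\le\rho(v_{q+n})\quad\mbox{for all $n$},
\end{equation}
which proves (W).
\end{proof}

\begin{example}
Let $\al$ and $\bt$ each consist of chains of lengths $1,2,3,\ldots$, which share only their last point in $\al$ and are disjoint in $\bt$ \cite[Example~5.4]{AKM}. Then $\rho_\al(\mz)=\omega+1$ and $\rho_\bt(\mz)=\omega$, so $\al$ and $\bt$ are not conjugate.
\end{example}

\begin{rem}\label{rtx}
If $\al,\bt\in T(X)$, then the conjugators found in Lemma~\ref{lred} have domain $X$. Hence conjugacy in $T(X)$ is the restriction of conjugacy in $P(X)$. Here $\mz$ has no predecessors, so (4), (5a), and (5b) drop out, and we recover \cite[Theorem~6.1]{AKM}.
\end{rem}

\section{The Number of Conjugacy Classes}\label{scou}

In this section, $|X|=\kappa$ is infinite, $\cc=2^{\aleph_0}$, and $\theta=\min\{\kappa,\cc\}$. Since $\kappa^+$ is regular, induction shows that all ordinal ranks are less than $\kappa^+$. We use three standard facts \cite[Chapters~5 and~9]{Je03}:
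\begin{itemize}
\item Hausdorff's formula: $(\kappa^+)^\lambda=\kappa^+\cdot\kappa^\lambda$ for every infinite cardinal $\lambda$;
\item the Erd\H{o}s--Rado theorem: every coloring of the pairs from $\cc^+$ with countably many colors has an infinite homogeneous set;
\item there are $\cc$ infinite subsets of $\omega$ with pairwise finite intersections.
\end{itemize}
The two lemmas below rest on standard devices, namely trees of monotone sequences of ordinals and the Erd\H{o}s--Rado bound on bad sequences. For earlier work on the size of families of monounary algebras without homomorphisms between them, see \cite{GJ78}.

\begin{lemma}\label{lreal}
To each nonempty set $F$ of at most $\kappa$ strictly increasing sequences in $(\kappa^+)^\omega$ one can assign $\al_F\in T(X)$, connected if $|F|=1$, so that $\al_F\preceq\al_G$ implies that each member of $F$ is dominated by a member of $G$.
\end{lemma}
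\begin{proof}
Let $V_F$ be the set of strictly increasing sequences of ordinals that have a tail in common with a member of $F$. Then $|V_F|\le\kappa$. Let $\al_F$ act on $V_F$ by deleting the first term. The predecessors of $b\in V_F$ are obtained by prefixing an ordinal less than $b_0$, so $\rho(b)=b_0$ by induction. Add $\kappa$ new points, all mapped to one vertex of positive rank. This changes no rank in $V_F$, and we identify the resulting set with $X$. If $|F|=1$, then $\al_F$ is connected.

Suppose $\al_F\preceq\al_G$ and $a\in F$. The forward walk from $a$ has rank sequence $a$, so (W) gives a forward walk $\lan y_n\ran$ in $D(\al_G)$ with $a_n\le\rho(y_n)$. A tail of $\lan\rho(y_n)\ran$ is a tail of a member of $G$, and this member dominates $a$, as in (\ref{eshift}).
\end{proof}

\begin{lemma}\label{ldown}
Under the termwise order, $(\kappa^+)^\omega$ has at most $(\kappa^+)^\cc$ down-sets.
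\end{lemma}
\begin{proof}
Given a down-set $W$, choose sequences $a^\nu\notin W$ by transfinite recursion, for as long as possible, so that $a^\lambda\not\le a^\nu$ whenever $\lambda<\nu$. Suppose this lasts $\cc^+$ steps, and color each pair $\lambda<\nu$ by the least $n$ with $a^\lambda_n>a^\nu_n$. An infinite homogeneous set yields an infinite decreasing sequence of ordinals, which is impossible. So at most $\cc$ sequences are chosen. They determine $W$, whose complement consists of the sequences lying above one of them. There are $((\kappa^+)^{\aleph_0})^\cc=(\kappa^+)^\cc$ possible choices at most.
\end{proof}

\begin{theorem}\label{tcou}
Each of $P(X)$ and $T(X)$ has exactly $(\kappa^+)^\theta$ conjugacy classes, and exactly $(\kappa^+)^{\aleph_0}$ of them have a connected representative.
\end{theorem}
\begin{proof}
By Remark~\ref{rtx}, it suffices to prove the upper bounds in $P(X)$ and the lower bounds in $T(X)$.

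Let $W(\al)$ be the down-set of all $a\in(\kappa^+)^\omega$ such that $a_n\le\rho(x_n)$ for all $n$, for some forward walk $\lan x_n\ran$ in $D(\al)$. By Lemma~\ref{lred} and Proposition~\ref{phom}, the class of $\al$ is determined by $\cs(\al)$, $\rho_\al(\mz)$, $W(\al)$, and whether $D(\al)$ has a two-sided walk. Lemma~\ref{ldown} therefore bounds the number of classes by $(\kappa^+)^\cc$. It is also at most $|P(X)|=2^\kappa=(\kappa^+)^\kappa$, hence at most $(\kappa^+)^\theta$. If $\al$ is connected, then any two forward walks merge. As in (\ref{eshift}), $W(\al)$ is then empty or consists of the sequences dominated by the rank sequence of one forward walk. This leaves at most $(\kappa^+)^{\aleph_0}$ classes.

For the lower bounds we apply Lemma~\ref{lreal}, forming sequences with ordinal arithmetic. The sequences $\lan\omega\mu+n\ran_{n\ge0}$, for $\mu<\kappa^+$, have distinct suprema, so they give $\kappa^+$ classes with a connected representative. By Hausdorff's formula, it remains to find $\kappa^{\aleph_0}$ such classes, and $\kappa^\theta$ classes in all.

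Split $\omega$ into consecutive intervals $I_0,I_1,\ldots$ with $|I_m|=m+1$. For $t:\omega\to\kappa$, define a strictly increasing sequence $a^t$ by
\[
a^t_n=\omega(\kappa m+t(m))+n\qquad(n\in I_m).
\]
Suppose $a^t_n\le a^s_{n+k}$ for all $n$. If $m\ge k$ and $n=\min I_m$, then $n+k\in I_m$, and so $t(m)\le s(m)$. Thus
\begin{equation}\label{edom}
\mbox{if $a^s$ dominates $a^t$, then $t(m)\le s(m)$ for all large $m$.}
\end{equation}

Code the finite sequences in $\kappa$ injectively by elements of $\kappa$. For $u:\omega\to\kappa$, let $t_u(m)$ be the code of $(u(0),\ldots,u(m))$. If $u\ne v$, then $t_u(m)\ne t_v(m)$ for all large $m$. By (\ref{edom}), the sequences $a^{t_u}$ give $\kappa^{\aleph_0}$ classes with a connected representative.

Finally, take infinite sets $A_i\subseteq\omega$, for $i<\theta$, with pairwise finite intersections. For $h:\theta\to\kappa\setminus\{0\}$, let $t_{h,i}$ equal $h(i)$ on $A_i$ and $0$ elsewhere, and let $F_h=\{a^{t_{h,i}}:i<\theta\}$. By (\ref{edom}), $a^{t_{g,j}}$ can dominate $a^{t_{h,i}}$ only if $j=i$ and $h(i)\le g(i)$. Hence $\al_{F_h}\con\al_{F_g}$ implies $h=g$, which gives $\kappa^\theta$ classes.
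\end{proof}

\begin{rem}
Problem~8.2 of \cite{AKM} asks where the number of classes with a connected representative lies between $\kappa^+$ and $(\kappa^+)^{\aleph_0}$. By Theorem~\ref{tcou}, it is the upper value.

The total number of classes is stated in \cite[Theorems~5.16 and~6.4]{AKM} to be $2^\kappa$. This agrees with Theorem~\ref{tcou} if $\kappa\le\cc$ or $2^\kappa=\kappa^+$, but it can fail. By Easton's theorem \cite[Chapter~15]{Je03}, it is consistent relative to ZFC that $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\aleph_2$, and $2^{\aleph_2}=\aleph_4$. For $\kappa=\aleph_2$, the number of classes is then $\aleph_3\cdot\aleph_2^{\aleph_1}=\aleph_3<2^\kappa$. The argument in \cite{AKM} infers that different sets of pairwise nonconjugate components have nonconjugate unions. However, if $\gamma\preceq\delta$, then the disjoint union of $\gamma$ and $\delta$ is conjugate to $\delta$.
\end{rem}

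\section{Problems}\label{spro}

For an endomorphism of a vector space, the analogue of $\rho$ is the Ulm height. Case~1 of Proposition~\ref{phom} does not carry over directly, since adjoining one vector also adjoins its sums with the vectors already present. This suggests a special case of \cite[Problem~8.4]{AKM}.

\begin{prob}
For which endomorphisms of an infinite-dimensional vector space can conjugacy be characterized by conditions on heights analogous to (C), (R), and (W)?
\end{prob}

\begin{thebibliography}{9}

\bibitem{AKM}
J.~Ara\'ujo, J.~Konieczny, and A.~Malheiro, Conjugation in semigroups, \emph{J. Algebra} 403 (2014), 93--134; arXiv:1301.1568. Statement numbers refer to the arXiv text.

\bibitem{GJ78}
M.~Gavalec and D.~Jakub\'ikov\'a, On the width of the category of monounary algebras (in Russian), \emph{Math. Slovaca} 28 (1978), 263--276.

\bibitem{Je03}
T.~Jech, \emph{Set Theory}, third edition, Springer, Berlin, 2003.

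\bibitem{Ka54}
I.~Kaplansky, \emph{Infinite Abelian Groups}, University of Michigan Press, Ann Arbor, 1954.

\bibitem{Ko76}
O.~Kope\v{c}ek, Homomorphisms of partial unary algebras, \emph{Czechoslovak Math. J.} 26 (1976), 108--127.

\bibitem{Ne82}
E.~Nelson, Homomorphisms of mono-unary algebras, \emph{Pacific J. Math.} 99 (1982), 427--429.

\bibitem{No53}
M.~Novotn\'y, Sur un probl\`eme de la th\'eorie des applications, \emph{Publ. Fac. Sci. Univ. Masaryk} 344 (1953), 53--64.

\bibitem{No63}
M.~Novotn\'y, \"Uber Abbildungen von Mengen, \emph{Pacific J. Math.} 13 (1963), 1359--1369.

\bibitem{Ot84}
F.~Otto, Conjugacy in monoids with a special Church--Rosser presentation is decidable, \emph{Semigroup Forum} 29 (1984), 223--240.

\end{thebibliography}

\end{document}
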